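\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\U}{\mc U}
\newcommand{\Uo}{\mathring{\mc U}}
\newcommand{\V}{\mc V}
\newcommand{\W}{\mc W}
\newcommand{\F}{\mc F}
\newcommand{\A}{\mc A}
\newcommand{\Oh}{\widehat{\mc O}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\gl}{\mf{gl}}
\newcommand{\agl}{\widehat{\mf{gl}}}
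\newcommand{\tr}{\mf{tr}}
\newcommand{\bl}{{\bm l}}
\newcommand{\bc}{{\bm c}}
\newcommand{\be}{{\bf e}}
\newcommand{\sm}{\mathsf m}
\newcommand{\sd}{\mathsf d}
\newcommand{\Rep}{\mathrm{Rep}_\ell}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ket}[1]{\left|#1\right\rangle}

\begin{document}
\title{Super duality for $q$-oscillator representations of $U_q(\widehat{\mf{gl}}_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the super duality conjectured by Kwon and Lee: in the limit of large rank, their category $\Oh_{\rm osc}$ of $q$-oscillator representations of $U_q(\agl_{r+s})$ is tensor equivalent to the corresponding limit of categories of finite-dimensional representations. On the oscillator side, the part of level $\ell$ reaches its limit as soon as $\ell\le\min\{r,s\}$. We deduce that the fusion construction yields all irreducible representations of level $\ell$ in this range, and we show that it fails to do so for every larger $\ell$. At every level, we determine exactly when the fusion construction gives a non-zero module.
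\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Super duality \cite{CL} identifies categories of representations of different Lie (super)algebras in the limit of infinite rank. In particular, it matches unitarizable oscillator representations with integrable ones. An analogue for polynomial representations of quantum affine (super)algebras of type $A$ is proved in \cite{KL2}. This paper treats the oscillator case.

Let $n=r+s$ with $r,s\ge2$. In \cite{KL}, Kwon and Lee define a tensor category $\Oh_{\rm osc}$ of infinite-dimensional $U_q(\agl_n)$-modules. Over $U_q(\gl_n)$, its objects are sums of $q$-oscillator representations $\V^\la$. Here $\la$ is a dominant weight of $GL_\ell$, and $\ell\geq 1$ is called the level. From the fundamental modules $\W_l(c)$ they construct
\[
\W(\bl,\bc)={\rm Im}\Big(\W_{l_1}(c_1)\ot\cdots\ot\W_{l_\ell}(c_\ell)\longrightarrow \W_{l_\ell}(c_\ell)\ot\cdots\ot\W_{l_1}(c_1)\Big),
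\]
the image of a product of normalized $R$ matrices. They prove that it is irreducible or zero, and that it is non-zero if at most $s$ of the $l_p$ are positive and at most $r$ are negative. They also relate these modules to finite-dimensional ones by truncation functors
\begin{equation}\label{eq:intro}
\Oh_{{\rm osc},\un\e}\ \longleftarrow\ \Oh_{{\rm osc},\e}\ \longrightarrow\ \Oh_{{\rm osc},\ov\e}.
\end{equation}
The left category is $\Oh_{\rm osc}$, the right one consists of finite-dimensional modules, and the middle one is attached to a quantum affine superalgebra. They conjecture that both functors become equivalences in a suitable limit \cite[Remark 5.3]{KL}. Such correspondences have since been constructed in orthosymplectic types \cite{KLO1,KLO2}, and in \cite{KLO2} the full quantum affine super duality is described as still to be developed.

Our first main result is the conjecture of Kwon and Lee (Theorem \ref{thm:super}). It is obtained by comparing all three categories with a category $\A_\ell$ of \emph{annular modules}, which is defined in terms of $U_q(\gl_\ell)$ alone. On the oscillator side no limit is needed: there is an equivalence
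\begin{equation}\label{eq:intro2}
\A_\ell\ \xrightarrow{\ \sim\ }\ \Oh^{\,\ell}_{\rm osc}\qquad\text{if }\ \ell\le\min\{r,s\},
\end{equation}
where $\Oh^{\,\ell}_{\rm osc}$ is the part of level $\ell$ (Theorem \ref{thm:B}).

The second main result is the classification of irreducible modules in this range. Each of them is some $\W(\bl,\bc)$, and its isomorphism class determines and is determined by the multiset $\{(l_p,c_p)\}$ (Theorem \ref{thm:class}). The bound in \eqref{eq:intro2} is optimal. For each $\ell>\min\{r,s\}$ we construct irreducible modules of level $\ell$ which do not arise by fusion (Theorem \ref{thm:sharp}). We do not classify these additional modules.

The third main result holds at all levels. It replaces the sufficient condition of \cite{KL} for $\W(\bl,\bc)\ne0$ by a necessary and sufficient one, which forbids long chains of linked segments (Theorem \ref{thm:nonzero}).

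The construction of the functor in \eqref{eq:intro2} follows known ideas. Howe duality is read in terms of webs as in \cite{CKM}, with the mixed and super versions of \cite{QS,TVW} and the annular version of \cite{Qu}. For Yangians, related functors out of categories of $\gl_\ell$-modules appear in \cite{Ar,KN}. The main work here is to show that \emph{every} $q$-oscillator representation is in the image. As in the affine Schur--Weyl duality of Chari and Pressley \cite{CP}, we recover the missing structure from the action of $e_0$. Their argument uses weight spaces with unoccupied sites, and these do not suffice when $\ell=\min\{r,s\}$. We use instead a cancellation property of the Fock space, and prove invertibility by comparing the two subalgebras of finite type obtained by deleting the nodes $0$ and $r$.

Section \ref{sec:prelim} recalls what we need from \cite{KL} and sets up Howe duality. Annular modules are introduced in Section \ref{sec:annular}, and the equivalences for quantum affine algebras are proved in Section \ref{sec:equiv}. Section \ref{sec:irr} deals with irreducible representations. Section \ref{sec:super} treats superalgebras and completes the proof of the conjecture.

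\section{Preliminary}\label{sec:prelim}

\subsection{Notations}
Let $\Bbbk$ be the algebraic closure of $\Q(q)$, let $[m]=(q^m-q^{-m})/(q-q^{-1})$, and let $\N=\{1,2,\dots\}$. The results quoted from \cite{KL} are stated there over $\Q(q)$, and their proofs apply unchanged over $\Bbbk$. We use the following notations:
\begin{itemize}
\item[$\bullet$] $n=r+s$ with $r,s\ge2$, and $I=\Z/n\Z$,
\item[$\bullet$] the \emph{sites} $1,\dots,n$, where $i$ is \emph{negative} if $i\le r$ and \emph{positive} if $i>r$,
\item[$\bullet$] $\e=(\e_1,\dots,\e_r\,|\,\e_{r+1},\dots,\e_n)$ : one of the sequences
\[
(0^r|0^s),\qquad (1^r|1^s),\qquad \e^{(a,b)}=\big((0,1)^a\,|\,(0,1)^b,0\big),
\]
called \emph{bosonic}, \emph{fermionic} and \emph{super}, the first two being \emph{homogeneous},
\item[$\bullet$] $q_i=q$ if $\e_i=0$, and $q_i=-q^{-1}$ if $\e_i=1$,
\item[$\bullet$] $\mc P(GL_\ell)=\{\la\in\Z^\ell\,|\,\la_1\ge\dots\ge\la_\ell\}$,
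\item[$\bullet$] $\la^+$, $\la^-$ : the partitions formed by the positive entries of $\la$ and of $-\la$,
\item[$\bullet$] $\ell(\mu)$ : the length of a partition $\mu$.
\end{itemize}

Let $\U(\e)$ be the generalized quantum group of \cite{KOS}, in the form given in \cite[Section 6.1]{KL}. It is generated by a Cartan part and $e_i,f_i$ $(i\in I)$, with
\[
\Delta(e_i)=1\ot e_i+e_i\ot k_i^{-1},\qquad \Delta(f_i)=f_i\ot1+k_i\ot f_i.
\]
We have $[e_i,f_j]=\delta_{ij}(k_i-k_i^{-1})/(q-q^{-1})$, and $[e_i,e_j]=[f_i,f_j]=0$ unless $i,j$ are adjacent. Each defining relation involves at most two indices in $I$, or at most three if $\e$ is super. For homogeneous $\e$, the algebra is $U_{q_1}(\agl_n)$, with Serre relations
\begin{equation}\label{eq:serre}
e_i^2e_j-(q_1+q_1^{-1})e_ie_je_i+e_je_i^2=0\qquad(j=i\pm1).
\end{equation}
Omitting $e_0,f_0$ gives the subalgebra $\Uo(\e)$. Omitting also $e_r,f_r$ gives the \emph{Levi subalgebra}. A weight vector killed by all $e_i$ with $i\neq0$ is called \emph{singular}.

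\subsection{$q$-oscillator representations}\label{subsec:osc}
For $c\in\Bbbk^\times$, the module $\W_\e(c)$ has a basis $\ket{\bf m}$, where $m_i\in\Z_{\ge0}$, and $m_i\le1$ if $\e_i=1$. The action is
\begin{equation}\label{eq:W}
\begin{aligned}
e_0\ket{\bf m}&=c\ket{{\bf m}+\be_1+\be_n},& f_0\ket{\bf m}&=-c^{-1}[m_1][m_n]\ket{{\bf m}-\be_1-\be_n},\\
e_i\ket{\bf m}&=[m_i]\ket{{\bf m}-\be_i+\be_{i+1}},& f_i\ket{\bf m}&=[m_{i+1}]\ket{{\bf m}+\be_i-\be_{i+1}},\\
e_r\ket{\bf m}&=-[m_r][m_{r+1}]\ket{{\bf m}-\be_r-\be_{r+1}},& f_r\ket{\bf m}&=\ket{{\bf m}+\be_r+\be_{r+1}},\\
e_j\ket{\bf m}&=[m_{j+1}]\ket{{\bf m}+\be_j-\be_{j+1}},& f_j\ket{\bf m}&=[m_j]\ket{{\bf m}-\be_j+\be_{j+1}},
\end{aligned}
\end{equation}
for $0<i<r<j<n$. We have $k_i=k_{\delta_i}k_{\delta_{i+1}}^{-1}$, where $k_{\delta_i}$ acts by $q_i^{-m_i}$ for $i\le r$ and by $q\,q_i^{m_i}$ for $i>r$.

A weight of a tensor product of $\ell$ such modules is specified by its \emph{level} $\ell$ and its total occupation numbers $m_1,\dots,m_n$. Its \emph{degree} is $\sum_{j>r}m_j$, and its \emph{charge} is $\sum_{j>r}m_j-\sum_{i\le r}m_i$. The generators preserve level and charge. The part of $\W_\e(c)$ of charge $l$ is the fundamental module $\W_{l,\e}(c)$.

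For $\la\in\mc P(GL_\ell)$, remove successively the first row (if $\e_j=0$) or the first column (if $\e_j=1$) of $\la^+$ for $j=r+1,\dots,n$, and let $m_j$ be the number of boxes removed. Do the same with $\la^-$ and the sites $r,\dots,1$. Let $\mc P(GL_\ell)_\e$ be the set of $\la$ for which no boxes remain. For such $\la$, let $\La_\la$ be the resulting weight of level $\ell$, and let $\V^\la_\e$ be the irreducible $\Uo(\e)$-module of highest weight $\La_\la$.

Let $\Oh^{\,\ell}_\e$ be the category of $\U(\e)$-modules which over $\Uo(\e)$ are direct sums of the $\V^\la_\e$, $\la\in\mc P(GL_\ell)_\e$, with finite multiplicities and finitely many charges. The category $\Oh_{{\rm osc},\e}$ of \cite{KL} is $\bigoplus_{\ell\geq1}\Oh^{\,\ell}_\e$. For bosonic $\e$ we drop $\e$ from the notation and write $\Oh^{\,\ell}_{\rm osc}$. We recall four facts from \cite{KL}.

\begin{itemize}
\item[(K1)] As a $\Uo(\e)$-module, $\W_\e(1)^{\ot\ell}$ is the direct sum of the $\V^\la_\e$, each with multiplicity the dimension of the irreducible $GL_\ell$-module of highest weight $\la$ (Corollary 6.18 and the proof of Theorem 6.17).
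\item[(K2)] The coefficients in the spectral decomposition of the normalized $R$ matrix on $\W_{l,\e}(z_1)\ot\W_{m,\e}(z_2)$ are $\prod_{i=1}^t\frac{1-q^{|l-m|+2i}z}{z-q^{|l-m|+2i}}$, where $t\geq0$ and $z=z_1/z_2$ (Theorems 4.7 and 6.22).
\item[(K3)] Let $\mc P^+_\ell$ be the set of $(\bl,\bc)\in\Z^\ell\times(\Bbbk^\times)^\ell$ with $c_p/c_{p'}\notin q^{|l_p-l_{p'}|+2\N}$ for $p<p'$. Let $R_\bl(\bc)$ be the product of normalized $R$ matrices which reverses $\bigotimes_p\W_{l_p,\e}(c_p)$. Its image $\W_\e(\bl,\bc)$ is irreducible or zero. For bosonic $\e$ it is non-zero if the decreasing rearrangement $\bl^+$ of $\bl$ lies in $\mc P(GL_\ell)_\e$ (Theorems 5.1, 5.2 and Remark 5.3).
\item[(K4)] If $\e'$ is obtained from $\e$ by deleting sites, the truncation $\tr(M)$ is the sum of the weight spaces of $M$ in which these sites are empty. It is an exact tensor functor, and it takes $\W_{l,\e}(c)$ to $\W_{l,\e'}(c)$ and $\W_\e(\bl,\bc)$ to $\W_{\e'}(\bl,\bc)$ (Sections 6.5, 6.6 and Remark 5.3).
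\end{itemize}

The generators of $\U(\e')$ act on $\tr(M)$ by iterated $q$-commutators, in each of which one term vanishes on $\tr(M)$. Thus the generator attached to two sites that have become adjacent is the product of the old generators which carries a particle across the empty sites. For example, after deleting the sites $1$ and $n$, the new $e_0$ is $e_1e_{n-1}e_0$.

\subsection{Howe duality on the Fock space}
Let $\Rep$ be the category of finite-dimensional $U_q(\gl_\ell)$-modules of type $1$, with a coproduct of the same form as above. Its irreducible objects are $V_\la$, $\la\in\mc P(GL_\ell)$. Let $V$ and $\ov V$ be the vector representation and its dual, with weight bases $x_p$ and $y_p$ $(1\le p\le\ell)$ such that
\[
E_px_{p+1}=x_p,\quad F_px_p=x_{p+1},\quad E_py_p=-y_{p+1},\quad F_py_{p+1}=-y_p.
\]
The following maps are morphisms in $\Rep$, and both pairs $({\cup},{\cap})$ and $({\cup'},{\cap'})$ satisfy the zigzag identities:
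\begin{align*}
{\cup}(1)&=\textstyle\sum_pq^{p-\ell}x_p\ot y_p,&{\cap}(y_p\ot x_{p'})&=\delta_{pp'}q^{\ell-p},\\
{\cup'}(1)&=\textstyle\sum_pq^{1-p}y_p\ot x_p,&{\cap'}(x_p\ot y_{p'})&=\delta_{pp'}q^{p-1}.
\end{align*}

For a positive site $i$, put $V(i)=V$ and $(z_1,\dots,z_\ell)=(x_1,\dots,x_\ell)$. For a negative site, put $V(i)=\ov V$ and $(z_1,\dots,z_\ell)=(y_\ell,\dots,y_1)$. Then $V(i)^{\ot2}=\Sigma_i\oplus\Sigma_i'$ in $\Rep$, where
\[
q_iz_p\ot z_{p'}+z_{p'}\ot z_p\in\Sigma_i,\qquad z_p\ot z_{p'}-q_iz_{p'}\ot z_p\in\Sigma'_i\qquad(p<p'),
\]
and $z_p\ot z_p$ lies in $\Sigma_i$ if $\e_i=0$ and in $\Sigma'_i$ if $\e_i=1$. These are the $q$-symmetric and $q$-exterior squares. Let $A_i=T(V(i))/(\Sigma_i')$, with its basis of monomials $z^m=z_1^{m_1}\cdots z_\ell^{m_\ell}$. Let $\sm^L:V(i)\ot A_i\to A_i$ and $\sm^R:A_i\ot V(i)\to A_i$ be the multiplications, and put
\begin{align*}
\sd^L(z^m)&=\textstyle\sum_p[m_p]\,q_i^{m_{p+1}+\dots+m_\ell}\,z_p\ot z^{m-\be_p},\\
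\sd^R(z^m)&=\textstyle\sum_p[m_p]\,q_i^{m_1+\dots+m_{p-1}}\,z^{m-\be_p}\ot z_p.
\end{align*}
We identify $\W_\e(1)^{\ot\ell}$ with
\[
\F=\F_\e=B\ot A,\qquad B=A_1\ot\dots\ot A_r,\quad A=A_{r+1}\ot\dots\ot A_n,
\]
by letting the exponent of $x_p$ or $y_p$ in $A_i$ be the occupation number of the site $i$ in the $p$-th tensor factor.

\begin{lem}\label{lem:web}
The maps $\sm^L,\sm^R,\sd^L,\sd^R$ are $U_q(\gl_\ell)$-linear. The generators $e_i,f_i$ act on $\F$ through the factors $A_i\ot A_{i+1}$, where $A_0=A_n$, by
\begin{align*}
e_0&=(\sm^R\ot\sm^L)(1\ot{\cup}\ot1),& f_0&=-(1\ot{\cap'}\ot1)(\sd^R\ot\sd^L),\\
e_i&=(1\ot\sm^L)(\sd^R\ot1),& f_i&=(\sm^R\ot1)(1\ot\sd^L)\quad(0<i<r),\\
e_r&=-(1\ot{\cap}\ot1)(\sd^R\ot\sd^L),& f_r&=(\sm^R\ot\sm^L)(1\ot{\cup'}\ot1),\\
e_j&=(\sm^R\ot1)(1\ot\sd^L),& f_j&=(1\ot\sm^L)(\sd^R\ot1)\quad(r<j<n).
\end{align*}
\end{lem}
\pf We have $z^mz_p=q_i^{-m_{p+1}-\dots-m_\ell}z^{m+\be_p}$ and $z_pz^m=q_i^{-m_1-\dots-m_{p-1}}z^{m+\be_p}$. These powers of $q_i$, together with those in $\sd^L,\sd^R$ and the powers of $q$ in the cups and caps, are exactly the factors $k_i^{\mp1}$ in the iterated coproduct of \eqref{eq:W}. This gives the formulas.

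The multiplications are linear by construction. Iterating either $\sd^L$ or $\sd^R$ on the part of $A_i$ of degree $d$ gives the same map
\[
\jmath(z^m)=\prod_p[m_p]!\sum_wq_i^{\#\{a<b\,|\,w_a<w_b\}}z_{w_1}\ot\dots\ot z_{w_d},
\]
where $w$ runs over the words of content $m$. Its image lies in the submodule of tensors belonging to $\Sigma_i$ in each pair of adjacent factors. Multiplication maps this submodule isomorphically onto the part of $A_i$ of degree $d$, and its composite with $\jmath$ is the non-zero scalar $\prod_{a\le d}(q_i^a-q_i^{-a})/(q_i-q_i^{-1})$. So $\jmath$ is linear and injective. Since $(1\ot\jmath)\sd^L=\jmath=(\jmath\ot1)\sd^R$, the maps $\sd^L$ and $\sd^R$ are linear too.
\qed\medskip

In particular, $\Uo(\e)$ commutes with $U_q(\gl_\ell)$ on $\F$. By the (super) Cauchy identity,
\begin{equation}\label{eq:cauchy}
A\cong\bigoplus_\nu V^+(\nu)\ot V_\nu,\qquad B\cong\bigoplus_\mu V^-(\mu)\ot V_\mu^*,
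\end{equation}
where $\mu,\nu$ are partitions of length at most $\ell$. Here $V^+(\nu)$ is the irreducible polynomial module for the positive half of the Levi subalgebra, and $V^-(\mu)$ is the dual of such a module for the negative half. They are zero if the partition does not fit in the appropriate hook.

\begin{prop}\label{prop:howe}
As a $\Uo(\e)\ot U_q(\gl_\ell)$-module, $\F\cong\bigoplus_{\la\in\mc P(GL_\ell)_\e}\V^\la_\e\ot V_\la$.
\end{prop}
\pf If $V_\la$ occurs in $V_\mu^*\ot V_\nu$, then $|\nu|\ge|\la^+|$. Equality holds only for $(\mu,\nu)=(\la^-,\la^+)$, and then the multiplicity is one. So the part of least degree of $\Hom(V_\la,\F)$ is $V^-(\la^-)\ot V^+(\la^+)$. Its highest weight vector is singular of weight $\La_\la$. Hence $\Hom(V_\la,\F)$ contains $\V^\la_\e$, and (K1) leaves no room for anything else.
\qed\medskip

We fix an embedding $\iota_\la:V_\la\to\F$ onto the space of singular vectors of weight $\La_\la$.

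\begin{rem}\label{rem:sym}{\rm
Let $\e$ be homogeneous. We use two symmetries.

(1) By \eqref{eq:W}, reversing the order of the sites exchanges $r$ and $s$, and replaces $\W_{l,\e}(c)$ by $\W_{-l,\e}(c)$.

(2) Let $\U'$ be the subalgebra obtained by omitting $e_r,f_r$. By Lemma \ref{lem:web} it commutes with $U_q(\gl_\ell)$ on $A\ot B$. Exchanging $e_i$ with $f_i$ and $x_p$ with $y_{\ell+1-p}$ turns its action into that of $\Uo$ on the Fock space for $(s,r)$, and turns $V_\la$ into its dual. So $\Hom(V_\la,A\ot B)$ is an irreducible $\U'$-module for $\la\in\mc P(GL_\ell)_\e$. Its part of least degree is again $V^-(\la^-)\ot V^+(\la^+)$.
}\end{rem}

\section{The category $\A_\ell$ of annular modules}\label{sec:annular}

\subsection{Annular modules}
By a \emph{functor} $N$ we mean a linear functor from $\Rep$ to finite-dimensional vector spaces such that $\sum_p\la_p$ takes finitely many values on the $\la$ with $N(V_\la)\ne0$. We extend $N$ to infinite direct sums. As $\Rep$ is semisimple, $N$ is exact, and functors and natural transformations may be prescribed freely on the objects $V_\la$. By Proposition \ref{prop:howe},
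\begin{equation}\label{eq:NF}
N(\F)=\bigoplus_{\la\in\mc P(GL_\ell)_\e}\V^\la_\e\ot N(V_\la)
\end{equation}
as a $\Uo(\e)$-module.

\begin{df}{\rm
A \emph{weak annular module} is a functor $N$ with maps $\tau_Y:N(V\ot Y)\to N(Y\ot V)$, natural in $Y$, such that
\[
\tau_{Y\ot V}\circ\tau_{V\ot Y}:N(V\ot V\ot Y)\longrightarrow N(Y\ot V\ot V)
\]
commutes with the action of ${\rm End}_{\Rep}(V\ot V)$. It is an \emph{annular module} if all $\tau_Y$ are bijective. Annular modules, with the natural transformations commuting with $\tau$, form an abelian category $\A_\ell$.
}\end{df}

One should picture the tensor factors arranged on a circle, with $\tau$ rotating one of them. The algebra ${\rm End}_{\Rep}(V^{\ot d})$ is generated by the endomorphisms of adjacent pairs of factors \cite{Ji}, so it commutes with the $d$-th iterate of $\tau$. Passing to direct summands and sums, we obtain for every polynomial module $X$ maps
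\[
\tau_{X,Y}:N(X\ot Y)\to N(Y\ot X),\qquad \tau_{X\ot X',Y}=\tau_{X',Y\ot X}\circ\tau_{X,X'\ot Y},
\]
natural in $X$ and $Y$. They are bijective if $N$ is annular.

By the zigzag identities, giving natural maps $\tau_Y$ is equivalent to giving natural maps $\phi_Y:N(Y)\to N(\ov V\ot Y\ot V)$, through
\begin{equation}\label{eq:mate}
\phi_Y=\tau_{\ov V\ot Y}\circ N({\cup}\ot1),\qquad \tau_Y=N({\cap}\ot1\ot1)\circ\phi_{V\ot Y}.
\end{equation}
We write $\phi^{(j)}_Y:N(Y)\to N(\ov V^{\ot j}\ot Y\ot V^{\ot j})$ for the $j$-th iterate of $\phi$. By naturality, it is related to $\tau_{V^{\ot j},-}$ by the formulas \eqref{eq:mate} with $j$ nested cups or caps.

\subsection{The functor $\Phi_\e$}
Let $\sm:\ov V\ot\F\ot V\to\F$ be given by $\sm^L$ on $A_1$ and $\sm^R$ on $A_n$. Let $\sd:\F\to\ov V\ot\F\ot V$ be given by $\sd^L$ on $A_1$ and $\sd^R$ on $A_n$. For an annular module $N$, define operators on $N(\F)$ by
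\begin{equation}\label{eq:e0}
e_0=N(\sm)\circ\phi_\F,\qquad f_0=-N({\cap'}\ot1)\circ\tau_{\ov V\ot\F}^{-1}\circ N(\sd).
\end{equation}

\begin{prop}\label{prop:Phi}
The operators \eqref{eq:e0} extend \eqref{eq:NF} to a $\U(\e)$-module $\Phi_\e(N)$. The functor $\Phi_\e:\A_\ell\to\Oh^{\,\ell}_\e$ is exact, and $\tr\circ\Phi_\e=\Phi_{\e'}$ for every truncation.
\end{prop}
\pf For $r\le k\le n$, put $X=A_{k+1}\ot\dots\ot A_n$ and $Y=A_1\ot\dots\ot A_k$. By Lemma \ref{lem:web}, the $e_i,f_i$ with $i\ne k$ in $I$ act on $X\ot Y$ by morphisms. So they act on $N(X\ot Y)$, and satisfy there all defining relations that do not involve $k$.

The bijection $\tau_{X,Y}:N(X\ot Y)\to N(\F)$ intertwines these operators with those on $N(\F)$. For $i\neq0$ this is naturality. For $i=0$ it follows from naturality and the identity $\tau_{X\ot V,\ov V\ot Y}=\tau_{\ov V\ot\F}\circ\tau_{X,V\ot\ov V\ot Y}$. There are $s+1\geq 3$ choices of $k$, and at least four if $\e$ is super. So each relation avoids some $k$, and therefore holds on $N(\F)$.

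On an empty site, $\sm^L$ and $\sm^R$ identify $V(i)$ with the part of $A_i$ of degree one, and $\sd^L,\sd^R$ are the inverse identification. The last assertion thus follows from the description of truncation in Section \ref{subsec:osc}.
\qed

\begin{ex}{\rm
For $(\bl,\bc)\in\Z^\ell\times(\Bbbk^\times)^\ell$, let $P_{\bl,\bc}(Y)$ be the weight space of $Y$ of weight $\bl$, and put $\tau_Y(x_p\ot u)=c_p\,u\ot x_p$. This is an annular module. Comparing \eqref{eq:e0} with Lemma \ref{lem:web} gives
\begin{equation}\label{eq:principal}
\Phi_\e(P_{\bl,\bc})=\W_{l_1,\e}(c_1)\ot\dots\ot\W_{l_\ell,\e}(c_\ell).
\end{equation}
}\end{ex}

\section{Category $\Oh_{\rm osc}$ and the equivalence}\label{sec:equiv}

\subsection{The two equivalences}\label{subsec:two}
For $k\ge2$, let $\ov\e(k)=(1^k|1^k)$, and write $\F_k$ and $\Phi_k$ for its Fock space and functor. Here $V_\la$ occurs in $\F_k$ if and only if all $|\la_p|\le k$. Deleting the first and last sites gives functors $\tr:\Oh^{\,\ell}_{\ov\e(k+1)}\to\Oh^{\,\ell}_{\ov\e(k)}$.

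Let $\varprojlim\Oh^{\,\ell}_{\ov\e(k)}$ be the category of sequences $(M_k)$ with isomorphisms $\tr(M_{k+1})\cong M_k$, in which only finitely many charges occur altogether. Its morphisms are the compatible sequences of homomorphisms.

\begin{thm}\label{thm:B}
If $\ell\le\min\{r,s\}$, then $\Phi:\A_\ell\to\Oh^{\,\ell}_{\rm osc}$ is an equivalence.
\end{thm}

\begin{thm}\label{thm:F}
For all $\ell$, the functor $(\Phi_k):\A_\ell\to\varprojlim\Oh^{\,\ell}_{\ov\e(k)}$ is an equivalence.
\end{thm}

We prove the two theorems together. Throughout this section we are given either
\begin{itemize}
\item[(B)] a module $M\in\Oh^{\,\ell}_{\rm osc}$ with $\ell\le\min\{r,s\}$, or
\item[(F)] an object $(M_k)$ of the limit category, where we regard $M_k\subset M_{k+1}$.
\end{itemize}
In case (B), every $V_\la$ occurs in $\F$, so $M=N(\F)$ over $\Uo$ for a functor $N$. In case (F), the space of singular vectors of weight $\La_\la$ in $M_k$ is independent of $k\ge\max_p|\la_p|$, since $e_1$ and $e_{n-1}$ kill the vectors whose first and last sites are empty. Taking it as $N(V_\la)$, and choosing the $\iota_\la$ compatibly, we get compatible identifications $M_k=N(\F_k)$ over $\Uo$. In both cases, $\Uo$-linear maps correspond to natural transformations.

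\subsection{Recovering the rotation}
For bosonic $\e$, the specialization of $\F$ at $q=1$ is the polynomial ring in variables $y_{ip}$ $(i\le r)$ and $x_{jp}$ $(j>r)$. Specializations are taken with respect to the given bases, over the ring of functions in $\Q(q)$ regular at $q=1$.

\begin{lem}\label{lem:cancel}
Let $\e$ be bosonic and $\ell\le\min\{r,s\}$. Let $\sigma:X'\ot\F\ot X''\to\F$ be a morphism, where $X',X''\in\Rep$. Suppose that $\sigma$ specializes at $q=1$ to $x'\ot u\ot x''\mapsto\pi(x'\ot x'')u$, where $\pi$ is an injective linear map into the polynomial ring.
\begin{itemize}
\item[(1)] For each $\la$, the maps $\sigma(1\ot\iota\ot1)$, $\iota\in\Hom(V_\la,\F)$, have no common kernel.
\item[(2)] If $\chi_Y:N(Y)\to N'(X'\ot Y\ot X'')$ is natural and $N'(\sigma)\chi_\F=0$, then $\chi=0$.
\end{itemize}
\end{lem}
\pf (1) Multiplicities in the weight spaces of $\F$ do not change at $q=1$. So every classical equivariant map $V_\la\to\F$ is the specialization of a quantum one, and it suffices to argue at $q=1$.

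Since $\ell\le\min\{r,s\}$, we can form the $\ell\times\ell$ matrices ${\bf x}=(x_{r+j,p})$ and ${\bf y}=(y_{jp})$. Choose $g\ge0$ such that $\la+(g^\ell)$ is a partition, and let $\rho$ be the corresponding polynomial representation. The coordinates of $v\mapsto\det({\bf y})^g\rho({\bf x})v$ are equivariant maps $V_\la\to\F$. Let $\sum_a\omega_a\ot v_a$ be in the common kernel, where $\omega_a\in X'\ot X''$ and $(v_a)$ is a basis of $V_\la$. Then $\rho({\bf x})\sum_a\pi(\omega_a)v_a=0$. As $\rho({\bf x})$ is invertible over the field of rational functions, all $\omega_a$ vanish.

(2) By naturality, $N'(\sigma(1\ot\iota\ot1))\chi_{V_\la}=0$ for all $\iota$. Now use (1) and the exactness of $N'$.
\qed

\begin{lem}\label{lem:phi}
In cases {\rm (B)} and {\rm (F)} there is a natural $\phi$ such that $e_0=N(\sm)\phi_\F$ on $M$, respectively on every $M_k$.
\end{lem}
\pf By Lemma \ref{lem:web}, $f_1$ multiplies $A_1$ on the right and $f_{n-1}$ multiplies $A_n$ on the left. So $\sm$ commutes with all $f_i$, $i\ne0$. Hence so does $N(\sm)\phi_\F$ for any natural $\phi$, and so does $e_0$. In case (B) it therefore suffices to match the two operators on singular vectors. Put
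\[
\theta_\la=\sm(1\ot\iota_\la\ot1):\ov V\ot V_\la\ot V\longrightarrow\F.
\]
We show that $\theta_\la$ is injective and that $e_0N(\iota_\la)$ takes values in the image of $N(\theta_\la)$. This defines $\phi_{V_\la}$.

{\em Case 1}. Suppose that the sites $1$ and $n$ are empty in $\La_\la$. Then $\sm$ identifies $\ov V\ot\F_{\La_\la}\ot V$ with the weight space of $\F$ of weight $\La_\la+\alpha_0$. Since $e_1$ and $e_{n-1}$ vanish on $\F_{\La_\la}$, the common kernel of $e_2,\dots,e_{n-2}$ on $\F_{\La_\la}$ is $\iota_\la(V_\la)$. These generators commute with $e_0$, and the claim follows. This argument applies to fermionic $\e$ as well.

{\em Case 2}. Suppose that the site $n$ is occupied in $\La_\la$. Then $s=\ell$ and all $\la_p>0$, so all negative sites are empty. Let $Z\subset A$ be the submodule of vectors with occupation numbers $(\la_1,\dots,\la_{s-1},\la_s+1)$ which are killed by
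\[
e_{r+1},\ \dots,\ e_{n-2},\ e_{n-1}^2.
\]
By the commutation and Serre relations, $e_0N(\iota_\la)$ takes values in $N(\ov V\ot Z)$, where $\ov V\subset A_1$. For the same reason, in the module $\F$ itself, the vector $e_0\iota_\la(v)=\sum_pq^{p-\ell}y_p\ot\iota_\la(v)x_p$ lies in $\ov V\ot Z$. Hence the image of $\theta_\la$ is contained in $\ov V\ot Z$.

Every $\iota\in\Hom(V_\la,\F)$ is obtained from $\iota_\la$ by applying a polynomial in the $f_i$, and these commute with $\sm$. So $\theta_\la$ is injective by Lemma \ref{lem:cancel}(1).

It remains to compare dimensions. For $\gl_s$, the multiplicity of $V(\la)$ in $V(\nu)\ot V(\mu)$ is the dimension of the space of vectors of weight $\la-\mu$ in $V(\nu)$ killed by all $e_i^{\langle\mu,\alpha_i^\vee\rangle+1}$ \cite{PRV}. Take $\mu=(0,\dots,0,-1)$. By \eqref{eq:cauchy} and specialization at $q=1$,
\[
\dim Z\le\sum_{\nu=\la+\square}\dim V_\nu=\dim(V_\la\ot V).
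\]
So the image of $\theta_\la$ is all of $\ov V\ot Z$, which proves the claim. If the site $1$ is occupied, the argument is the same with the two ends exchanged. This settles (B).

In case (F), apply Case 1 to $M_{k+1}$. It defines $\phi^k_{V_\la}$ for all $V_\la$ occurring in $\F_k$. Since $e_0$ commutes with $f_2,\dots,f_{n-2}$, the restriction of the generator $e_0$ of $M_{k+1}$ to $M_k$ is
\[
\phi^k_{\F_k}:N(\F_k)\longrightarrow N(\ov V\ot\F_k\ot V)\subset M_{k+1}.
\]
The generator $e_0$ of $M_k$ is obtained by composing this with $e_1e_{n-1}$, so it equals $N(\sm)\phi^k_{\F_k}$. Restricting to $M_{k-1}$ shows that $\phi^k$ extends $\phi^{k-1}$. So the $\phi^k$ define a single $\phi$.
\qed

\subsection{The Serre relations}
Define $\tau$ from $\phi$ by \eqref{eq:mate}.

\begin{lem}\label{lem:hecke}
The pair $(N,\tau)$ is a weak annular module.
\end{lem}
\pf Write $\Sigma,\Sigma'\subset V^{\ot2}$ for $\Sigma_n,\Sigma_n'$, and $\ov\Sigma,\ov\Sigma{}'\subset\ov V^{\ot2}$ for $\Sigma_1,\Sigma_1'$. Put $e=e_{n-1}$. By naturality, the relation \eqref{eq:serre} for $(i,j)=(0,n-1)$ reads
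\begin{equation}\label{eq:serre2}
N(\sigma^-\ot\sigma^+)\circ\phi^{(2)}_\F=0.
\end{equation}
Here $\sigma^-:\ov V^{\ot2}\ot B\to B$ is left multiplication in $A_1$, and $\sigma^+:A\ot V^{\ot2}\to A$ is
\[
\sigma^+(a\ot x\ot x')=e(a)xx'-(q_1+q_1^{-1})\,e(ax)x'+e(axx'),
\]
with products taken in $A_n$.

Clearly $\sigma^-$ kills $\ov\Sigma{}'\ot B$. The same Serre relation in $\F$, applied to $1\ot a$, gives
\[
\sum_{p,p'}q^{p+p'}y_{p'}y_p\ot\sigma^+(a\ot x_p\ot x_{p'})=0.
\]
Taking coefficients of the monomials in $A_1$ shows that $\sigma^+$ kills $A\ot\Sigma$. So \eqref{eq:serre2} involves only the component $\chi_Y$ of $\phi^{(2)}_Y$ in $N(\ov\Sigma\ot Y\ot\Sigma')$. We claim that $\chi=0$.

In case (B), at $q=1$ we have
\[
\sigma^+(a\ot x_p\ot x_{p'})=a\,(x_{np}x_{n-1,p'}-x_{n-1,p}x_{np'}),
\]
and $\sigma^-$ is multiplication by $y_{1p}y_{1p'}$. The products of these minors $(p<p')$ with the quadratic monomials in the $y_{1p}$ are linearly independent. So Lemma \ref{lem:cancel}(2) applies.

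In case (F), restrict \eqref{eq:serre2} from $M_{k+2}$ to $M_k$. When the sites $n-1$ and $n$ are empty, $\sigma^+$ maps $\Sigma'$ into $A_{n-1}\ot A_n$ by $[2]$ times the inclusion. So $\sigma^-\ot\sigma^+$ is injective on $\ov\Sigma\ot\F_k\ot\Sigma'$, and $\chi_{\F_k}=0$ for all $k$. This proves the claim.

In the same way, the relation for $(i,j)=(0,1)$ shows that the component of $\phi^{(2)}_Y$ in $N(\ov\Sigma{}'\ot Y\ot\Sigma)$ vanishes. The nested caps pair $\ov\Sigma$ only with $\Sigma$, and $\ov\Sigma{}'$ only with $\Sigma'$. Hence the second iterate of $\tau$ preserves the decomposition $V^{\ot2}=\Sigma\oplus\Sigma'$. The two projections span ${\rm End}_{\Rep}(V^{\ot2})$, so the lemma follows.
\qed

\subsection{Invertibility}
Let $\U(\mf b)$ be the subalgebra generated by the Cartan part and all $e_i$. The next lemma is known; see the proof of \cite[Proposition 3.5]{HJ}.

\begin{lem}\label{lem:borel}
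Let $\e$ be homogeneous. Any $\U(\mf b)$-submodule of an object of $\Oh^{\,\ell}_\e$ is a submodule, and any $\U(\mf b)$-linear map between two objects is a homomorphism.
\end{lem}
\pf We use the Drinfeld generators $x^\pm_{i,j}$ and $h_{i,j}$. The $x^\pm_{i,j}$ with $j\ge1$ lie in $\U(\mf b)$ \cite{Be,HJ}. Fix a weight space, an index $i$ and a sign. The restrictions of the $x^\pm_{i,j}$, $j\in\Z$, to this weight space span a finite-dimensional space $X$. Since $\prod_ik_i=1$, the commutators with $h_{i,1}$ and $h_{i,-1}$ are, up to non-zero scalars, the shifts $j\mapsto j\pm1$ on $X$.

The span of the elements with $j\ge1$ is stable under the first shift. Being finite-dimensional, it is also stable under the inverse shift, and so it equals $X$. This proves the first assertion. The second follows by applying the first to the graph of the map.
\qed

\begin{lem}\label{lem:invert}
The maps $\tau_Y$ are bijective.
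\end{lem}
\pf {\em Step 1}. Let $D=V_{(1^\ell)}$. As $D\ot-$ is an autoequivalence, there is a subfunctor $K\subset N$ with $K(D\ot Y)=\ker\tau_{D,Y}$. It is stable under $\tau$. Indeed, let $u\in K(V\ot D\ot Y)$. Since $V\ot D\cong D\ot V$, naturality gives $\tau_{V\ot D,Y}u=0$, which says that $\tau u\in K(D\ot Y\ot V)$.

It suffices to prove $K=0$. Suppose that this holds, and let $\tau_Yu=0$. Put $X=V_{(1^{\ell-1},0)}$, and let $u'\in N(V\ot X\ot X^*\ot Y)$ be obtained from $u$ by inserting the coevaluation of $X$. Then $\tau_{V\ot X,X^*\ot Y}u'=0$. So the projection of $u'$ to $N(D\ot X^*\ot Y)$ lies in $K$ and vanishes. The composite $V\to V\ot X\ot X^*\to D\ot X^*$ is injective, hence $u=0$. Thus $\tau_Y$ is injective. It is bijective because $V\ot Y\cong Y\ot V$.

{\em Step 2}. Suppose that $K\ne0$. The subspace $K(\F)$ is stable under $\Uo$ and $e_0$, so it is a submodule by Lemma \ref{lem:borel}. Replacing $N$ by $K$, we may assume that $\tau_{D,Y}=0$ for all $Y$. Then
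\begin{equation}\label{eq:vanish}
\tau_{V_\kappa,Y}=0\qquad\text{for every partition $\kappa$ with $\kappa_\ell\ge1$}.
\end{equation}
Choose $\la$ with $N(V_\la)\neq0$ and $h=|\la^+|$ minimal. Choose $g\geq0$ with $\la_\ell+g>h$. In case (F), we work in $M_k$ with $k\ge g+\max_p|\la_p|$.

Let $E$ be the part of degree $h$ of a copy of $\V^\la_\e$ in $N(\F)$, and let $\U'$ be as in Remark \ref{rem:sym}(2). As $h$ is the least degree in $N(\F)$, any monomial in the $f_i$, $i\neq r$, which contains $f_0$ kills $E$. So $\U'E$ is spanned by the images of $E$ under monomials in the $e_i$, $i\ne r$.

By naturality, a monomial containing $e_0$ exactly $j$ times acts on $E$ as $N(\beta\ot\alpha)\phi^{(j)}$, for some morphisms
\[
\beta:\ov V^{\ot j}\ot B\to B,\qquad\alpha:A_{(h)}\ot V^{\ot j}\to A.
\]
Here $A_{(h)}$ is the part of $A$ of degree $h$. By \eqref{eq:vanish}, only the summands $V_\kappa\subset V^{\ot j}$ with $\kappa_\ell=0$ contribute. By the Littlewood--Richardson rule, a summand $V_\nu$ of $A_{(h)}\ot V_\kappa$ then has $\nu_\ell\le h$. In view of \eqref{eq:cauchy}, $V^+(\nu)$ can occur in $\U'E$ only if $\nu_\ell\le h$.

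{\em Step 3}. The $\U'$-module $\U'E$ is generated by its part $E$ of least degree, which is irreducible over the Levi subalgebra. So it has a unique irreducible quotient, determined by $E$. By Remark \ref{rem:sym}(2), this quotient is $\Hom(V_\la,A\ot B)$.

Put $\nu=\la+(g^\ell)$. Then $V_\nu$ occurs in $A$ and $D^{\ot(-g)}$ occurs in $B$. In case (B) this is because $r,s\ge\ell$, and in case (F) it follows from the choice of $k$. Since $V_\nu\ot D^{\ot(-g)}\cong V_\la$, the quotient contains $V^+(\nu)$. But $\nu_\ell>h$, which contradicts Step 2.
\qed\medskip

\noindent{\bfseries Proof of Theorems \ref{thm:B} and \ref{thm:F}.}
By Lemmas \ref{lem:hecke} and \ref{lem:invert}, $(N,\tau)$ is an annular module. By Lemma \ref{lem:phi}, the given module $M$ agrees with $\Phi(N)$ over $\U(\mf b)$, and likewise $M_k$ agrees with $\Phi_k(N)$. By Lemma \ref{lem:borel} they agree as modules. So both functors are essentially surjective.

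A morphism between the images of $N$ and $N'$ is $\Uo$-linear, so it comes from a unique natural transformation $\gamma:N\to N'$. It commutes with $e_0$, which means that $N'(\sm)(\phi'\gamma-\gamma\phi)_\F=0$. Hence $\phi'\gamma=\gamma\phi$. In case (B) this follows from Lemma \ref{lem:cancel}(2), and in case (F) from the injectivity of $\sm$ on $\ov V\ot\F_k\ot V\subset\ov V\ot\F_{k+1}\ot V$. By \eqref{eq:mate}, $\gamma$ commutes with $\tau$. So both functors are fully faithful.
\qed

\section{Irreducible representations in $\Oh_{\rm osc}$}\label{sec:irr}

\subsection{Classification}

\begin{thm}\label{thm:class}
Let $\ell\le\min\{r,s\}$. The irreducible modules in $\Oh^{\,\ell}_{\rm osc}$ are exactly the $\W(\bl,\bc)$ with $(\bl,\bc)\in\mc P^+_\ell$. Two of them are isomorphic if and only if their multisets $\{(l_p,c_p)\}$ coincide.
\end{thm}
\pf Let $(\bl,\bc)\in\mc P^+_\ell$ and $k>\max_p|l_p|$. By \eqref{eq:principal}, $\Phi_k(P_{\bl,\bc})$ is a tensor product of the finite-dimensional fundamental modules of indices $k+l_p$, up to the sign automorphism of \cite[Remark 6.3]{KL}. By (K2), the normalized $R$ matrices have no poles in this order.

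Such a product is generated by its highest weight vector \cite{AK,Kas}. Moreover, it is the local Weyl module \cite{CM}: it maps onto every finite-dimensional module generated by a loop highest weight vector with the same Drinfeld polynomials. These polynomials encode the multiset $\{(l_p,c_p)\}$, and every multiset can be ordered so as to lie in $\mc P_\ell^+$.

Since this holds for all large $k$, the annular module $P_{\bl,\bc}$ is generated by the line $P_{\bl,\bc}(V_{\bl^+})$. So it has a unique irreducible quotient $L_{\bl,\bc}$. By (K3) and Theorem \ref{thm:B}, we have $\W(\bl,\bc)\cong\Phi(L_{\bl,\bc})$.

For $N\in\A_\ell$, put $H_k=\Hom(\Phi_kP_{\bl,\bc},\Phi_kN)$. A homomorphism is determined by the image of the highest weight vector. So truncation makes $(H_k)$ a decreasing sequence of subspaces of the finite-dimensional space $N(V_{\bl^+})$. By Theorem \ref{thm:F},
\begin{equation}\label{eq:lift}
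H_k\neq0\ \text{ for all large $k$}\quad\Longrightarrow\quad\Hom(P_{\bl,\bc},N)\ne0.
\end{equation}

Now let $N$ be irreducible, and choose $\la$ with $N(V_\la)\ne0$ minimal in the dominance order. Let $k>\max_p|\la_p|$. The Young diagram of $\V^\mu_{\ov\e(k)}$ is conjugate to $\mu+(k^\ell)$, so $\La_\la$ is a maximal weight of $\Phi_k(N)$. Its weight space therefore contains a loop highest weight vector. Hence the set of $(\bl,\bc)\in\mc P_\ell^+$ with $\bl^+=\la$ and $H_k\ne0$ is non-empty. This set is finite and decreases with $k$, so some $(\bl,\bc)$ belongs to it for all $k$. By \eqref{eq:lift}, $N\cong L_{\bl,\bc}$.

Finally, the loop highest weight of $\Phi_k(L_{\bl,\bc})$ for large $k$ determines the multiset. Conversely, if $(\bl',\bc')$ has the same multiset, then \eqref{eq:lift} applies to $N=L_{\bl',\bc'}$ and gives $L_{\bl,\bc}\cong L_{\bl',\bc'}$.
\qed\medskip

Truncating from large rank, we see that $\W(\bl,\bc)\cong\Phi(L_{\bl,\bc})$ for all $r,s$ and $\ell$.

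\subsection{Non-vanishing of the fusion construction}
Let $(\bl,\bc)\in\mc P^+_\ell$. For $l_p\neq0$, consider the segment
\[
\Delta_p=\{\,c_pq^{1-|l_p|},\ c_pq^{3-|l_p|},\ \dots,\ c_pq^{|l_p|-1}\,\}.
\]
Write $p\prec p'$ if $l_pl_{p'}>0$ and $c_{p'}/c_p\in q^{|l_p-l_{p'}|+2\N}$. The second condition says that each endpoint of $\Delta_{p'}$ is obtained from the corresponding endpoint of $\Delta_p$ by multiplying by a positive power of $q^2$.

A \emph{chain of length $k$} is a sequence $p_1\prec\dots\prec p_k$ for which there is $z\in\Bbbk^\times$ with $zq^{2j}\in\Delta_{p_j}$ for all $j$. It is called positive or negative according to the sign of the $l_{p_j}$.

\begin{thm}\label{thm:nonzero}
Let $r,s\geq2$ and $\ell\geq1$ be arbitrary. Then $\W(\bl,\bc)\ne0$ if and only if there is no positive chain of length $s+1$ and no negative chain of length $r+1$.
\end{thm}
\pf {\em Step 1}. Choose $r'\ge r$ and $s'\ge s$, both larger than $\ell+\sum_p|l_p|$. Let $W$ be the module $\W(\bl,\bc)$ for $(r',s')$. It is irreducible, so it is a loop highest weight module \cite{MY}, and all its weights lie below a single weight $\La_\la$. The module for $(r,s)$ is obtained from $W$ by deleting the outer sites.

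If $\ell(\la^+)\le s$ and $\ell(\la^-)\le r$, then the highest weight vector survives. Otherwise, every weight below $\La_\la$ occupies a deleted site, and the truncation is zero. So it suffices to show that $\ell(\la^\pm)$ is the greatest length of a positive, respectively negative, chain. By Remark \ref{rem:sym}(1), we need only treat $\la^+$.

{\em Step 2}. Let $T_p$ be the part of least degree of $\W_{l_p}(c_p)$. It is a $q$-symmetric power on the positive sites if $l_p>0$, the dual of one on the negative sites if $l_p<0$, and a line if $l_p=0$. If $l_pl_{p'}\le0$, then $T_p\ot T_{p'}$ is irreducible over the Levi subalgebra, and the $R$ matrix acts on it as a non-zero multiple of the flip.

Hence, up to a scalar and a permutation of factors, $R_\bl(\bc)$ restricts on $\bigotimes_pT_p$ to $R^-\ot R^+$, where $R^\pm$ reverses the factors with $\pm l_p>0$. This restriction is non-zero on the part of least degree of $\V^{\bl^+}$, because $L_{\bl,\bc}(V_{\bl^+})\neq0$. So $\la^+$ is the highest weight of ${\rm Im}R^+$.

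{\em Step 3}. Let $d$ be the sum of the positive $l_p$, and let $\mf m$ be the multiset of the corresponding segments. The operators $e_{r'}\cdots e_1e_0$ and $f_0f_1\cdots f_{r'}$ preserve $T^+=\bigotimes_{l_p>0}T_p$. By Lemma \ref{lem:web}, they act on it as the affine generators of $U_q(\widehat{\mf{sl}}_{s'})$ on the tensor product of the $q$-symmetric powers with spectral parameters $-c_p$. The map $R^+$ commutes with them.

Since $d<s'$, affine Schur--Weyl duality is an equivalence which takes induction products to tensor products \cite[Section 4]{CP}. After a common rescaling of the segments, it identifies $T^+$ with the product of the one-dimensional modules $Z(\Delta_p)$ of affine Hecke algebras. By \cite{Ze,Ro}, one of $T^+$ and the reversed product has irreducible head $Z(\mf m)$, and the other has irreducible socle $Z(\mf m)$. This constituent occurs once, and it contains the classical component of highest weight $(\bl^+)^+$.

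By Step 2, $R^+$ is non-zero on that component. It follows that ${\rm Im}R^+=Z(\mf m)$. Indeed, this is clear if $T^+$ is the product with irreducible head. In the other case $R^+$ is injective, hence bijective, and both products are irreducible.

Let $\mf m^\#$ be the Zelevinsky dual of $\mf m$. Then $Z(\mf m)$ is also the constituent containing the highest weight vector in the product of the $q$-exterior powers attached to the segments of $\mf m^\#$ \cite[Section 7]{CP}. So the column lengths of $\la^+$ are the lengths of the segments of $\mf m^\#$.

{\em Step 4}. Take a vector space with basis $b_{p,z}$ $(l_p>0,\ z\in\Delta_p)$, graded by $z$, with the nilpotent operator $b_{p,z}\mapsto b_{p,zq^2}$. Undefined basis vectors are read as zero. By M{\oe}glin and Waldspurger \cite{MW}, $\mf m^\#$ is the Jordan type of a generic operator of the opposite degree which commutes with this one.

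Such operators are the linear combinations of the maps $b_{p',z}\mapsto b_{p,zq^{-2}}$, one for each pair $p\prec p'$. These maps have non-negative matrices. So the $(k-1)$-th power of a generic combination is non-zero if and only if some product of $k-1$ of them is non-zero. This happens exactly when there is a positive chain of length $k$. Thus $\ell(\la^+)$ is the greatest length of a positive chain.
\qed

\begin{rem}{\rm
Step 4 is a special case of the description of $\mf m^\#$ by Knight and Zelevinsky \cite{KZ}. The sufficient condition in (K3) is the case where there are too few indices to form a forbidden chain. It is far from necessary. For example, if $s=2$ and $\bl=(1,1,1)$, it never applies, whereas $\W(\bl,\bc)=0$ only when $\bc=(c,cq^2,cq^4)$ for some $c$.
}\end{rem}

\subsection{Sharpness of the bound}

\begin{thm}\label{thm:sharp}
Let $\ell>\min\{r,s\}$. Then $\Phi$ is not an equivalence, and $\Oh^{\,\ell}_{\rm osc}$ contains an irreducible module which is not isomorphic to any $\W(\bl,\bc)$.
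\end{thm}
\pf By Remark \ref{rem:sym}(1) we may assume $\ell>r$. By Theorem \ref{thm:nonzero}, $\Phi$ kills $L_{\bl,\bc}$ for $\bl=(-1,\dots,-1)$ and $\bc=(1,q^2,\dots,q^{2\ell-2})$. So it is not an equivalence.

A weight of level $\ell$ gives the $\gl_n$-weight $(-\ell-m_1,\dots,-\ell-m_r,m_{r+1},\dots,m_n)$. The level itself is recorded by one further central generator, whose action we are free to prescribe. Let
\[
G=\W\big((0^{\ell+1}),(q^{-2\ell},\dots,q^{-2},1)\big),
\]
which is $\V^{(0^{\ell+1})}$ as a $U_q(\gl_n)$-module \cite[Theorem 5.4]{KL}. Choose $\xi\in\Bbbk\setminus\Q(q)$, and let $M$ be the tensor product of $G$ with the $n$-dimensional vector representation of spectral parameter $\xi$. We declare $M$ to have level $\ell$.

{\em Step 1}. We show that $M\in\Oh^{\,\ell}_{\rm osc}$. Put $u_i=e^{-\delta_i}$ $(i\le r)$, $w_j=e^{\delta_j}$ $(j>r)$, $t=u_1\cdots u_r$ and $\Pi=\prod_{i,j}(1-u_iw_j)^{-1}$. By Proposition \ref{prop:howe} and \eqref{eq:cauchy}, for $\la$ of level $\ell'$,
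\[
{\rm ch}\,\V^\la=t^{\ell'}\sum_{\mu,\nu}[V_\mu^*\ot V_\nu:V_\la]\,s_\mu(u)s_\nu(w).
\]
Since $\ell>r$, the Pieri and Cauchy formulas give ${\rm ch}\,G=t^{\ell+1}\Pi$, and
\begin{align*}
{\rm ch}\,M&=t^\ell s_{(1^{r-1})}(u)\,\Pi+t^{\ell+1}s_{(1)}(w)\,\Pi\\
&={\rm ch}\,\V^{(0^{\ell-r+1},(-1)^{r-1})}+{\rm ch}\,\V^{(1,0^\ell)}.
\end{align*}
The last module has the same $\gl_n$-highest weight as $\V^{(1,0^{\ell-r-1},(-1)^r)}$, which has level $\ell$. The two highest weights are obtained from that of $G$ by adding $\delta_1$ and $\delta_{r+1}$. Their Casimir eigenvalues differ, because $\ell+1\ne r$. So $M$ is the direct sum of the two modules over $U_q(\gl_n)$, as required.

{\em Step 2}. Let $\La$ be the highest weight of $M$, and let $L$ be the irreducible subquotient containing it. The weight $\La-\alpha_r$ has multiplicity one in $M$. Suppose that $L\cong\W(\bl,\bc)$.

If the $c_p$ lie in more than one coset of $q^\Z$, separate one coset from the rest. By (K2), the $R$ matrices between the two groups are invertible. So the Yang--Baxter equation shows that $L$ is a tensor product of two non-zero modules obtained by fusion. In each of them $f_r$ is non-zero on the highest weight vector, as $\langle\La_\mu,\alpha_r^\vee\rangle<0$ for all $\mu$. Then $\La-\alpha_r$ has multiplicity at least two, a contradiction.

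So all $c_p$ lie in one coset, and a rescaling of the spectral parameter makes $L$ defined over $\Q(q)$. Let $\Psi_i(z)=\sum_j\Psi_{i,j}z^j$ be the loop highest weight of $L$. A rescaling multiplies all $\Psi_{i,1}$ by the same factor. Hence $\Psi_{1,1}/\Psi_{r,1}\in\Q(q)$ provided that $\Psi_{r,1}\ne0$.

On the other hand, $\Psi$ is the product of the loop highest weights of the two factors of $M$. By \cite[Theorem 4.11]{KL}, $G$ contributes only at the node $r$, where it gives
\[
\Psi_r(z)=\prod_{j=0}^{\ell}\frac{q^{-2j}v+q^{-1}}{1+q^{-2j-1}v},\qquad v=\pm q^{-n}z.
\]
Thus $\Psi_{r,1}\in\Q(q)^\times$. The vector representation contributes only at the node $1\neq r$, where it gives $\Psi_{1,1}\in\xi\,\Q(q)^\times$. This contradicts the choice of $\xi$.
\qed

\section{Quantum affine superalgebras and super duality}\label{sec:super}

\subsection{The equivalence for superalgebras}

\begin{prop}\label{prop:S}
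Let $\e=\e^{(a,b)}$ with $a,b>\ell$, and let $\un\e=(0^a|0^{b+1})$. Then $\Phi_\e:\A_\ell\to\Oh^{\,\ell}_\e$ and $\tr:\Oh^{\,\ell}_\e\to\Oh^{\,\ell}_{\un\e}$ are equivalences.
\end{prop}
\pf Every $V_\la$ occurs in $\F_{\un\e}$, so $\tr$ is faithful. Since $\tr\circ\Phi_\e=\Phi_{\un\e}$ is an equivalence by Theorem \ref{thm:B}, it remains to show that $\Phi_\e$ is essentially surjective.

Let $M\in\Oh^{\,\ell}_\e$, and write $M=N(\F_\e)$ over $\Uo(\e)$. By the proof of Theorem \ref{thm:B}, $N$ has an annular structure such that $\tr(M)=\Phi_{\un\e}(N)$. Let $e_0',f_0'$ be the operators of $\Phi_\e(N)$ on the space $M$. The sites $1$ and $n$ are not deleted, so $e_0-e_0'$ and $f_0-f'_0$ vanish on $\tr(M)$. Both differences commute with the algebra $\U^\circ$ generated by $e_i,f_i$ for $2\le i\le n-2$.

Let $v\in M$ be a non-zero singular vector, of weight $\La_\la$. Among the sites $2,\dots,n-1$ there are at least $\ell$ of each sign with $\e_i=0$. So the sites $1$ and $n$ are empty in $\La_\la$. The space $\U^\circ v$ is the part of $\Uo(\e)v\cong\V^\la_\e$ in which these two sites are empty, because $f_1$ and $f_{n-1}$ fill them and no $f_i$ with $i\ne0$ empties them. It has the following two properties.
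\begin{itemize}
\item[(1)] Each of its non-zero weight vectors generates $v$ under $\U^\circ$, since $e_1$ and $e_{n-1}$ vanish on it.
\item[(2)] It contains a non-zero weight vector of $\tr(M)$, since $V_\la$ occurs in the tensor product of the $A_i$ with $1<i<n$ and $\e_i=0$.
\end{itemize}

By (1) and (2), $e_0-e_0'$ kills every singular vector. It commutes with all $f_i$, $i\ne0$, so it is zero.

The operator $\gamma=f_0-f_0'$ commutes with all $e_i$, $i\neq0$. If it is non-zero, its image therefore contains a non-zero singular vector $v=\gamma(u)$, where $u$ is a weight vector. By (2), there is a homogeneous $w\in\U^\circ$ with $0\ne wv\in\tr(M)$. The weights of $wu$ and $wv$ differ only at the sites $1$ and $n$, so $wu\in\tr(M)$. Then $wv=\gamma(wu)=0$, a contradiction. Hence $M=\Phi_\e(N)$.
\qed

\subsection{Super duality}
For $k\geq2$, put $\e(k)=\e^{(k,k)}$. Its bosonic and fermionic subsequences are $\un\e(k)=(0^k|0^{k+1})$ and $\ov\e(k)=(1^k|1^k)$. Deleting outer sites gives three inverse systems of categories. We form their limits at each level as in Section \ref{subsec:two}, and take the direct sum over $\ell\geq1$. Denote the resulting categories by $\Oh_{{\rm osc},\e(\infty)}$, $\Oh_{{\rm osc},\un\e(\infty)}$ and $\Oh_{{\rm osc},\ov\e(\infty)}$. Tensor products are taken termwise.

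\begin{thm}\label{thm:super}
The truncation functors \eqref{eq:intro} induce equivalences
\[
\Oh_{{\rm osc},\un\e(\infty)}\ \xleftarrow{\ \sim\ }\ \Oh_{{\rm osc},\e(\infty)}\ \xrightarrow{\ \sim\ }\ \Oh_{{\rm osc},\ov\e(\infty)},
\]
compatible with tensor products. The irreducible objects of the three categories are given by the fusion construction, and the equivalences match $\W_{\un\e}(\bl,\bc)$, $\W_\e(\bl,\bc)$ and $\W_{\ov\e}(\bl,\bc)$.
\end{thm}
\pf Fix $\ell$. By Proposition \ref{prop:Phi}, the functors $\Phi$ commute with all truncations. So they induce functors from $\A_\ell$ to the parts of level $\ell$ of the three limits, and these commute with the two arrows in the statement.

For $k>\ell$, the functors $\Phi_{\un\e(k)}$ and $\Phi_{\e(k)}$ are equivalences by Theorem \ref{thm:B} and Proposition \ref{prop:S}. Hence so are the functors from $\A_\ell$ to the first two limits. The functor to the third limit is an equivalence by Theorem \ref{thm:F}. Therefore both arrows are equivalences. The remaining assertions follow from (K4) and Theorem \ref{thm:class}.
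\qed

\end{document}
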